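\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Entropy of simplicial Tits sets]{A short proof of entropy degeneration for simplicial Tits sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X. Nie proved that the Hilbert entropy of a simplicial hyperbolic Coxeter orbifold with circular diagram tends to $0$ at both ends of its moduli space. We give a short proof, which consists in following the sum of the coordinates of a vector along a reduced word. It also gives the exact order of decay.
\end{abstract}

\maketitle

\tableofcontents

\section{Statement of the results}

Let $\Gamma$ be the group generated by the reflections $\tau_0,\dots,\tau_n$ in the faces of a compact Coxeter simplex of $\mathbb{H}^n$, $n\geq 2$, and let $m_{ij}$ be the order of $\tau_i\tau_j$. Throughout, the Coxeter diagram $J=(m_{ij})$ is assumed to be \emph{circular}: with indices taken modulo $n+1$, we have $m_{i,i+1}\geq 3$, and all other pairs of generators commute.

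The convex projective structures on $\mathbb{H}^n/\Gamma$ form a one-parameter family, described in \cite[Section 3]{nie} as follows. Let $e_0,\dots,e_n$ be the standard basis of $\mathbb{R}^{n+1}$. For $t>0$, define a representation $\rho_t$ of $\Gamma$ by
\begin{equation}\label{family}
\rho_t(\tau_i)x=x-2x_if_i,\qquad
f_i=e_i-t\cos^2\Big(\frac{\pi}{m_{i-1,i}}\Big)e_{i-1}-\frac1t\,e_{i+1}.
\end{equation}
We abbreviate $\rho_t(\gamma)x$ to $\gamma x$. Let $K=\{x\mid x_i\geq 0\text{ for all }i\}$ and let $P\subset\mathbb{P}^n$ be the corresponding simplex. The translates of $P$ tile a properly convex open set $\Omega_t$, the \emph{Tits set}, whose Hilbert metric we denote by $d_t$.

\begin{definition}
The \emph{entropy} of $(\Omega_t,d_t,\Gamma)$ is
$$
\delta_t=\varlimsup_{R\to+\infty}\frac1R\log\#\{q\in\rho_t(\Gamma)p\mid d_t(p,q)\leq R\},
$$
where $p$ is any point of $\Omega_t$.
\end{definition}

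M. Crampon \cite{crampon} showed that the entropy of a compact strictly convex projective $n$-manifold is at most $n-1$, and raised the question of a positive lower bound. X. Nie \cite[Theorem 1]{nie} answered it by proving that $\delta_t\to0$ when $t\to0$ or $t\to+\infty$. We give a new proof of this theorem, with an explicit bound.

Two constants depending only on $J$ enter the bound. Let $\ell$ be the word length with respect to the $\tau_i$, and let
$$
h=\lim_{m\to+\infty}\frac1m\log\#\{\gamma\in\Gamma\mid\ell(\gamma)\leq m\}\leq\log n
$$
be its growth rate. A word is \emph{reduced} if no shorter word represents the same element. Any $n$ of the generators fix a vertex of the hyperbolic simplex, so they generate a finite group. Hence there is an integer $L$ such that every reduced word of length $L$ involves all the generators. Finally, put
$$
\lambda_t=\frac t2+\frac2t-1 .
$$
Note that $\lambda_t\geq1$, with equality only for $t=2$.

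\begin{theorem}\label{thm1}
For every $t\neq2$ we have
$$
\delta_t\leq\frac{Lh}{\log\lambda_t}.
$$
In particular, $\delta_t\to0$ as $t\to0$ or $+\infty$.
\end{theorem}

The proof rests on one inequality for the linear form
$$
\sigma(x)=x_0+\dots+x_n .
$$
Call a string of consecutive letters of a word a \emph{full block} if it involves all the generators.

\begin{lemma}\label{main}
Suppose that $\gamma\in\Gamma$ has a reduced word containing $k\geq0$ disjoint full blocks. Then for all $t>0$ and $x\in K$,
$$
\sigma(\gamma x)\geq\lambda_t^k\,\sigma(x).
$$
\end{lemma}

The bound of Theorem \ref{thm1} has the correct order of magnitude, and the lemma also controls the systole, that is, the least length of a non-contractible closed curve.

\begin{corollary}\label{cor}
(1) As $t\to0$ or $+\infty$,
$$
0<h\leq\varliminf\,\delta_t|\log t|\leq\varlimsup\,\delta_t|\log t|\leq Lh .
$$

(2) If $\Pi\subset\Gamma$ is a torsion-free subgroup of finite index, then the closed manifold $\Omega_t/\rho_t(\Pi)$ has systole at least $\log\lambda_t$.
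\end{corollary}

Nie's proof first shows that $\Omega_t$ converges to $P$. It then compares $d_t$, uniformly in $t$, with the path metric on the $1$-skeleton of the tiling. The comparison goes through all the intermediate skeleta and uses the strict convexity of $\Omega_t$, iterated nearest-point projections, and the convexity of stars of cells. We keep his plan of bounding $d_t$ from below by a large multiple of a fixed combinatorial distance, but Lemma \ref{main} replaces all these steps. We know of no other proof in dimensions $3$ and $4$. For surfaces, entropy degeneration was also obtained by T. Zhang \cite{zhang}, and again by Nie \cite{nie2} in a short argument that relies on the theory of affine spheres and on a theorem of Benoist and Hulin \cite{bh}. For precise asymptotics of lengths in dimension $2$, including the case of triangle groups, see C. Reid \cite{reid} and the references there. The divergence of the systole for surfaces is part of \cite[Corollary 1]{nie}.

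The tools we use are classical. Following the coordinates of a vector along a reduced word is the \emph{numbers game} of Mozes \cite{mozes} and Eriksson \cite{eriksson} (see also \cite{donnelly}), and the monotonicity of a linear form along such a word is a standard device for reflection groups. The Hilbert metric and words involving every generator were used together by McMullen \cite{mcmullen}, who bounded spectral radii in the geometric representation from below by those of Coxeter elements. What we add is the observation that each full block gains the factor $\lambda_t$.

Section \ref{section_pre} collects the standard facts that we need. Theorem \ref{thm1} and Corollary \ref{cor} are deduced from Lemma \ref{main} in Section \ref{section_metric}, and the lemma is proved in Section \ref{section_proof}.

\section{Preliminaries}\label{section_pre}

The only result quoted in the proof of Theorem \ref{thm1} is the one that provides the sets $\Omega_t$ in the first place. We state it for our diagram $J$; see \cite{vinberg} or \cite[Lecture 1]{benoist}.

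\begin{theorem*}[Tits, Vinberg]
Let $(a_{ij})_{0\leq i,j\leq n}$ be a real matrix with columns $f_0,\dots,f_n$. Assume that $a_{ii}=1$, that $a_{ij}=0$ if $m_{ij}=2$, and that $a_{ij}<0$ and $a_{ij}a_{ji}=\cos^2(\pi/m_{ij})$ if $m_{ij}\geq3$. Then $\tau_ix=x-2x_if_i$ defines a linear action of $\Gamma$, and:

(1) the \emph{chambers} $\gamma K$, $\gamma\in\Gamma$, have pairwise disjoint interiors;

(2) their union $C$ is a convex cone whose closure contains no line, and the image $\Omega$ of $C\setminus\{0\}$ in $\mathbb{P}^n$ is a properly convex open set.
\end{theorem*}

The vectors $f_i$ of (\ref{family}) satisfy these assumptions. Conversely, conjugating any such matrix by a positive diagonal matrix, one can make the $n+1$ entries $a_{i+1,i}$ equal while keeping their product. Calling their common value $-1/t$, one arrives at (\ref{family}). So our family contains all these actions up to conjugacy.

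The following lemma of Tits is standard. We include the usual proof.

\begin{lemma}\label{tits}
If $\ell(\tau_i\gamma)>\ell(\gamma)$, then $\gamma K\subset\{x_i\geq0\}$.
\end{lemma}

\begin{proof}
The hyperplane $H=\{x_i=0\}$ is fixed pointwise by $\tau_i$, so it meets the interior of no chamber. If the conclusion fails, then $\gamma K\subset\{x_i\leq0\}$. Take a reduced word for $\gamma$ and let $g_r$ be the product of its first $r$ letters. For some $r$ the adjacent chambers $g_{r-1}K$ and $g_rK$ are on opposite sides of $H$, so their common facet lies in $H$. Then $\tau_ig_rK$ and $g_{r-1}K$ share this facet and are on the same side of it. Their interiors meet, whence $\tau_ig_r=g_{r-1}$. This gives $\ell(\tau_i\gamma)<\ell(\gamma)$, a contradiction.
\end{proof}

We use the Hilbert metric in Birkhoff's form \cite{birkhoff}: for $x,y\in C\setminus\{0\}$,
\begin{equation}\label{hilbert}
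d_\Omega([x],[y])=\tfrac12\log\big(M(y,x)M(x,y)\big),\qquad
M(y,x)=\min\{\beta\mid\beta x-y\in\overline{C}\}.
\end{equation}
To recognize the usual definition when $[x]\neq[y]$, write $x=a+b$ and $y=\alpha a+\beta b$ with $0<\alpha<\beta$, where $a,b\in\overline C$ represent the ends of the chord through $[x]$ and $[y]$. Then $M(y,x)=\beta$ and $M(x,y)=1/\alpha$, and $\beta/\alpha$ is the cross-ratio of the four points.

\section{Metric estimates on simplicial Tits sets}\label{section_metric}

In this section we take Lemma \ref{main} for granted. We fix $t$ and let $C$ be the union of the chambers of $\rho_t$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{main} with $k=0$ shows that $\sigma\geq0$ on $C$, hence on $\overline C$. Let $x\in K\setminus\{0\}$, and let $\gamma$ have a reduced word containing $k$ disjoint full blocks. Applying $\sigma$ to $M(\gamma x,x)x-\gamma x\in\overline C$ and using the lemma again, we get
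$$
M(\gamma x,x)\geq\frac{\sigma(\gamma x)}{\sigma(x)}\geq\lambda_t^k .
$$
The reversed word is a reduced word for $\gamma^{-1}$, so likewise $M(x,\gamma x)=M(\gamma^{-1}x,x)\geq\lambda_t^k$. By (\ref{hilbert}),
\begin{equation}\label{displacement}
d_t([x],[\gamma x])\geq k\log\lambda_t .
\end{equation}

Strings of consecutive letters of a reduced word are reduced, so by the choice of $L$ we can always take $k=\lfloor\ell(\gamma)/L\rfloor$. Therefore, for $t\neq2$,
$$
d_t([x],[\gamma x])\leq R\quad\Longrightarrow\quad\ell(\gamma)\leq\frac{LR}{\log\lambda_t}+L .
$$
Every orbit in $\Omega_t$ contains such a point $[x]$. Counting the elements $\gamma$ that satisfy the last inequality gives $\delta_t\leq Lh/\log\lambda_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The upper bound follows from Theorem \ref{thm1}, and $h>0$ because $\Gamma$ acts properly and cocompactly on $\mathbb{H}^n$. For the lower bound, put $o=(1,\dots,1)$ and $\mu_t=1+2\max(t,1/t)$. By (\ref{family}), every coordinate of $\tau_io$ is at most $\mu_t$, that is, $\mu_to-\tau_io\in K$. Hence $M(o,\tau_io)=M(\tau_io,o)\leq\mu_t$, and the triangle inequality gives
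$$
d_t([o],[\gamma o])\leq\ell(\gamma)\log\mu_t .
$$
The points $[\gamma o]$ are distinct since $o$ is interior to $K$. Thus $\delta_t\geq h/\log\mu_t$, and $\log\mu_t\sim|\log t|$.

(2) We must show that each $\gamma\in\Pi\setminus\{1\}$ moves each point of $\Omega_t$ by at least $\log\lambda_t$. Write the point as $[gx]$ with $g\in\Gamma$ and $x\in K\setminus\{0\}$. The element $g^{-1}\gamma g$ has infinite order, so its reduced words involve all the generators. Apply (\ref{displacement}) to this element with $k=1$.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{section_proof}

Let $y$ be a vector with $y_i\geq0$. We read two facts off (\ref{family}):
\begin{align}
(\tau_iy)_j&\geq y_j\qquad\text{for all }j\neq i,\label{others}\\
\sigma(\tau_iy)-\sigma(y)&\geq(\lambda_t-1)\,y_i\geq0.\label{gain}
\end{align}
The first holds because the coordinates of $f_i$ other than the $i$-th are non-positive. The second holds because $\sigma(\tau_iy)-\sigma(y)=-2\sigma(f_i)y_i$ and, as $m_{i-1,i}\geq3$,
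$$
-2\sigma(f_i)=2t\cos^2\Big(\frac{\pi}{m_{i-1,i}}\Big)+\frac2t-2\geq\frac t2+\frac2t-2=\lambda_t-1 .
$$

\begin{proof}[Proof of Lemma \ref{main}]
Let $\gamma=\tau_{i_m}\cdots\tau_{i_1}$ be the given reduced word. Put $x^{(0)}=x$ and $x^{(r)}=\tau_{i_r}x^{(r-1)}$, and let $u_r$ be the $i_r$-th coordinate of $x^{(r-1)}$. Since $\tau_{i_r}\cdots\tau_{i_1}$ is reduced, Lemma \ref{tits} gives $u_r\geq0$. Thus (\ref{others}) and (\ref{gain}) apply at every step. In particular $\sigma(x^{(r)})$ is non-decreasing in $r$, and it suffices to prove that
$$
\sigma(x^{(q)})\geq\lambda_t\,\sigma(x^{(p)})
$$
whenever the steps $p+1,\dots,q$ form a full block.

For each $j\in\{0,\dots,n\}$, let $r(j)$ be the first step of the block at which $\tau_j$ is applied. By (\ref{others}), the earlier steps of the block do not decrease the $j$-th coordinate, so $u_{r(j)}\geq x^{(p)}_j$. The steps $r(0),\dots,r(n)$ are distinct. Summing (\ref{gain}) over the block and keeping only these steps, we obtain
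\[
\sigma(x^{(q)})-\sigma(x^{(p)})\geq(\lambda_t-1)\sum_{j=0}^nu_{r(j)}\geq(\lambda_t-1)\,\sigma(x^{(p)}).\qedhere
\]
\end{proof}

\begin{remark}
The convergence of $\Omega_t$ to $P$ \cite[Proposition 2]{nie} was not needed above, but it follows at once. By Lemma \ref{main}, $\sigma$ is positive on $C\setminus\{0\}$, so we may view $\Omega_t$ in the affine chart $\{\sigma=1\}$. For $y\in\Omega_t$ we have $0<\sigma(\tau_iy)=1-2\sigma(f_i)y_i$. Hence, for $t\neq2$,
$$
P\subset\Omega_t\subset\Big\{y\ \Big|\ \sigma(y)=1,\ y_i>-\frac1{\lambda_t-1}\text{ for all }i\Big\},
$$
and the simplex on the right shrinks to $P$ as $t\to0$ or $+\infty$.
\end{remark}

\end{document}
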